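\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{dem}[1][Proof]{\par\vskip 2mm\noindent{\it #1}: }
  {\hfill $\square$\par\vskip 2mm}

\title{A short proof of the submean variance bound\\
for effective resistance on $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Rossignol proved that, for Bernoulli resistances on $\ZZ^2$, the
effective resistance between $0$ and $v$ has variance $O((\log|v|)^{2/3})$. We
give a short and elementary proof, which yields the optimal bound $O(1)$ and
applies to all independent resistances bounded away from $0$ and infinity. It
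combines the Efron--Stein inequality with a deterministic estimate on the
current, obtained by truncating the potential.
\end{abstract}

\section{Introduction}

The aim of this note is to explain, as simply as possible, why the effective
resistance between two distant vertices of a random network on $\ZZ^2$ has small
fluctuations. We begin with the deterministic notation (see Lyons and Peres
\cite{LP} or Soardi \cite{Soardi} for background). Let $E$ be the edge set of
$\ZZ^2$. We write $|x|$ for the $l^1$-norm, $\|x\|$ for the sup-norm, and
$B(z,n)=\{x\in\ZZ^2:\|x-z\|\leq n\}$. Fix $0<a\leq b<\infty$ and resistances
$r\in[a,b]^E$. A \emph{unit flow} from $x$ to $y\neq x$ is an antisymmetric
function $\eta$ on oriented edges which obeys the node law
$$\sum_{w\sim z}\eta(\overrightarrow{zw})
=\mathbf{1}_{z=x}-\mathbf{1}_{z=y}\qquad(z\in\ZZ^2)\;.$$
The effective resistance is the least energy of such a flow:
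\begin{equation}\label{eqdef}
\Res_r(x\leftrightarrow y)=\inf_\eta\sum_{e\in E}r_e\eta(e)^2\;.
\end{equation}
In sums over $E$, each edge is given an arbitrary orientation. For a function
$g$ on the vertices, we put $dg(\overrightarrow{zw})=g(z)-g(w)$.

We shall use two textbook facts. First, the infimum in (\ref{eqdef}) is attained
at a flow $\theta$, the \emph{unit current}, and there is a \emph{potential} $u$
such that $du(e)=r_e\theta(e)$ for all $e$. By the node law, the value of $u$ at
any vertex other than $x$ and $y$ is a weighted average of its values at the
neighbours, so $u$ obeys the maximum principle there. Second, when all
resistances equal $1$, the effective resistance is at most $K\log(1+\|x-y\|)$,
where $K$ is a universal constant (\cite{LP}, Chapter~2, or \cite{Soardi},
p.~104--107). By (\ref{eqdef}), it follows that
\begin{equation}\label{eqlog}
\Res_r(x\leftrightarrow y)\leq Kb\log(1+\|x-y\|)\;.
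\end{equation}

Now let the resistances be i.i.d.\ with law $\frac12\delta_a+\frac12\delta_b$.
The mean of $\Res_r(0\leftrightarrow v)$ is then of order $\log|v|$. The main
theorem of Benjamini and Rossignol \cite{BR} states that its variance is
$O((\log|v|)^{2/3})$ as $v$ goes to infinity. That theorem is contained in the
following one.

\begin{theo}\label{thmmain}
Suppose that the resistances $(r_e)_{e\in E}$ are independent and take their
values in $[a,b]$, with $0<a\leq b<\infty$. Then, for every $v\neq0$ in $\ZZ^2$,
$$Var(\Res_r(0\leftrightarrow v))\leq 16K\,\frac{b^2}{a^2}\,(b-a)^2\;.$$
\end{theo}

In the Bernoulli case with $a<b$, the variance is also bounded away from $0$
(\cite{BR}, Lemma~3.1). It is therefore of order $1$, as predicted in
Conjecture~3.3 of \cite{BR}.

Let us compare with earlier work. The proof in \cite{BR} needs the modified
Poincar\'e inequality of Falik and Samorodnitsky \cite{FS}, a randomization of
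the poles in the manner of Benjamini, Kalai and Schramm \cite{BKS}, and a
rerouting of the current around boxes. None of these is used here. We keep only
the first step of \cite{BR}, which bounds the variance by means of
$\sum_e\theta(e)^4$; the same idea appears in Naddaf and Spencer \cite{NS}.
Benaim, Benjamini and Rossignol \cite{BBR} proposed to bound this sum
deterministically, and announced a variance of order $1$. However, their argument
rests on their Proposition~2.2, which is false.\footnote{For unit resistances, it
bounds the current through $e$ by $1/k$, where $k$ is the smallest size of a
minimal cut which separates the poles and contains $e$. In a triangle, the edge
joining the poles has $k=2$ and carries a current $2/3$.}

For i.i.d.\ resistances, the order $1$ can also be deduced from later work on
stochastic homogenization. Marahrens and Otto (\cite{MO}, Theorem~1) bound all
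moments of the gradient of the Green function, using a logarithmic Sobolev
inequality and heat kernel estimates, and their result controls
$\EE\sum_e\theta(e)^4$. See also Gloria and Otto \cite{GO}, where higher
integrability of this gradient is obtained from Meyers' estimate. Our contribution
is thus the proof rather than the order of the bound: it replaces this regularity
theory by the maximum principle and the Cauchy--Schwarz inequality. The two
devices behind it are classical. Truncation of a potential is a standard tool for
elliptic equations (Stampacchia \cite{Stampacchia}), and the use of concentric
squares in Lemma~\ref{lemmedge} is a discrete form of the Courant--Lebesgue lemma
\cite{Courant}.

Section~\ref{secgeneral} recalls the reduction to $\sum_e\theta(e)^4$.
Section~\ref{secZ2} bounds this sum and proves Theorem~\ref{thmmain}.
Section~\ref{secconc}, which is not needed for the theorem, records a
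concentration inequality that follows from the same bound.

\section{A general variance bound}\label{secgeneral}

Fix $v\neq0$, put $f(r)=\Res_r(0\leftrightarrow v)$, and let $\theta_r$ be the
unit current from $0$ to $v$. Let $\sigma_er$ be obtained from $r$ by replacing
$r_e$ with an independent copy. The Efron--Stein inequality (\cite{BLM},
Theorem~3.1) states that
$$Var(f)\leq\sum_{e\in E}\EE\big((f(\sigma_er)-f(r))_+^2\big)\;,$$
where $h_+=\max\{h,0\}$. It is usually written for finitely many independent
variables, and extends to countably many by conditioning, Jensen's inequality and
martingale convergence. Using $\theta_r$ as a trial flow in (\ref{eqdef}) gives
$f(\sigma_er)-f(r)\leq(b-a)\theta_r(e)^2$. Hence
\begin{equation}\label{eqES}
Var(f)\leq(b-a)^2\sup_{r\in[a,b]^E}\sum_{e\in E}\theta_r(e)^4\;.
\end{equation}
No more probability is needed to prove Theorem~\ref{thmmain}.

\section{The $\ZZ^2$ case}\label{secZ2}

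In this section $r\in[a,b]^E$ is fixed, $\theta=\theta_r$, and $u$ is the
associated potential. We shall see that a current larger than $\eps$ can occur
only within distance $e^{O(1/\eps)}$ of a pole, and that a box of this radius
holds an energy $O(1/\eps)$. Both statements come from Lemma~\ref{lemmtrunc}.

\subsection{The case of $\ZZ^2$: truncating the potential}

We first recall summation by parts. If $\eta$ is a unit flow from $x$ to $y$, $g$
is bounded, and $\eta$ and $dg$ are square summable, then
\begin{equation}\label{eqparts}
\sum_{e\in E}\eta(e)\,dg(e)=g(x)-g(y)\;.
\end{equation}
Indeed, multiply the node law by $g(z)$ and sum over $z$ in a large box $B(0,n)$.
This gives (\ref{eqparts}) with the sum restricted to the edges of the box, up to
an error of at most $\|g\|_\infty\sqrt{(8n+4)s_n}$, where $s_n$ is the sum of
$\eta(e)^2$ over the $8n+4$ edges leaving the box. Since $\sum_ns_n<\infty$, the
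error tends to $0$ along a subsequence.

\begin{lemm}\label{lemmtrunc}
Let $x$ and $y$ be vertices with $\delta:=u(x)-u(y)>0$, and let
$g=\max\{u(y),\min\{u,u(x)\}\}$ be the truncation of $u$ to $[u(y),u(x)]$. Then
$$\sum_{e\in E}\frac{dg(e)^2}{r_e}\;\leq\;\delta\;\leq\;
\Res_r(x\leftrightarrow y)\;.$$
\end{lemm}

\begin{dem}
On every edge, $dg(e)$ lies between $0$ and $du(e)=r_e\theta(e)$. So $dg$ is
square summable and, by (\ref{eqparts}),
$$\sum_e\frac{dg(e)^2}{r_e}\leq\sum_e\theta(e)\,dg(e)=g(0)-g(v)\leq\delta\;.$$
Now let $\eta$ be the unit current from $x$ to $y$. By (\ref{eqparts}) and
Cauchy--Schwarz,
$$\delta^2=\Big(\sum_e\eta(e)\,dg(e)\Big)^2
\leq\sum_er_e\eta(e)^2\cdot\sum_e\frac{dg(e)^2}{r_e}
\leq\Res_r(x\leftrightarrow y)\,\delta\;.$$
\end{dem}

\begin{lemm}\label{lemmedge}
Let $e=\{x,y\}$ be an edge with $u(x)>u(y)$, and let $n=\min\{\|x\|,\|x-v\|\}$.
Then
$$|\theta(e)|\leq1\qquad\mbox{and}\qquad|\theta(e)|\log(n+1)\leq\frac{2b}{a}\;.$$
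\end{lemm}

\begin{dem}
Take $\delta$ and $g$ as in Lemma~\ref{lemmtrunc}. The first claim holds because
$r_e|\theta(e)|=\delta\leq\Res_r(x\leftrightarrow y)\leq r_e$.

For $1\leq k\leq n$, the square $C_k=\{z:\|z-x\|=k\}$ is a cycle of $8k$ edges,
and neither $0$ nor $v$ lies strictly inside it. By the maximum principle in
$B(x,k)$, the function $u$ takes on $C_k$ a value at least $u(x)$ and a value at
most $u(y)$. Thus $g$ takes both values $u(x)$ and $u(y)$ on $C_k$, and the sum
of $|dg|$ around $C_k$ is at least $2\delta$. By Cauchy--Schwarz, the sum of
$(dg)^2$ around $C_k$ is at least $\delta^2/(2k)$. The squares are disjoint, so
Lemma~\ref{lemmtrunc} gives
$$\delta\;\geq\;\frac1b\sum_{k=1}^n\frac{\delta^2}{2k}
\;\geq\;\frac{\delta^2}{2b}\log(n+1)\;.$$
Since $\delta\geq a|\theta(e)|$, the second claim follows.
\end{dem}

\subsection{The case of $\ZZ^2$: proof of Theorem \ref{thmmain}}

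\begin{dem}[Proof of Theorem \ref{thmmain}]
Put $\lambda=b/a$. Every box $B=B(z,N)$ satisfies
\begin{equation}\label{eqbox}
\sum_{e\subset B}\theta(e)^2\leq K\lambda\log(1+2N)\;.
\end{equation}
This is trivial if $u$ is constant on $B$. Otherwise, apply
Lemma~\ref{lemmtrunc} to vertices $x$ and $y$ at which $u$ is largest and smallest
on $B$. Then $g=u$ on $B$, so
$\sum_{e\subset B}r_e\theta(e)^2\leq\Res_r(x\leftrightarrow y)$, and
(\ref{eqlog}) gives (\ref{eqbox}).

Let $0<\eps\leq1$ and $N=\lfloor\exp(2\lambda/\eps)\rfloor$. By
Lemma~\ref{lemmedge}, every edge with $|\theta(e)|>\eps$ is contained in $B(0,N)$
or in $B(v,N)$. As $\log(1+2N)\leq4\lambda/\eps$, inequality (\ref{eqbox}) yields
$$\sum_{e\,:\,|\theta(e)|>\eps}\theta(e)^2\leq\frac{8K\lambda^2}{\eps}\;.$$
Since $|\theta|\leq1$, we conclude that
\begin{equation}\label{eql4}
\sum_{e\in E}\theta(e)^4
=\int_0^12\eps\sum_{e\,:\,|\theta(e)|>\eps}\theta(e)^2\;d\eps
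\;\leq\;16K\lambda^2\;.
\end{equation}
This holds for every $r\in[a,b]^E$, and the theorem follows from (\ref{eqES}).
\end{dem}

\section{Gaussian concentration inequalities}\label{secconc}

It was observed in \cite{BBR} that a bound like (\ref{eql4}), valid in every
environment, would also control the tails. The following statement sharpens the
exponential inequality in Section~4 of \cite{BR}.

\begin{prop}
Under the hypotheses of Theorem~\ref{thmmain}, put
$f=\Res_r(0\leftrightarrow v)$ and $L=4\sqrt K\,(b-a)\,b/a$. Then
$$\forall t>0,\qquad\PP\big(|f-\EE f|>(1+t)L\big)\leq4e^{-t^2/4}\;.$$
\end{prop}

\begin{dem}
Talagrand's inequality (\cite{BLM}, Theorem~7.12) states that a concave function
of finitely many independent variables in $[a,b]$, which is $\ell$-Lipschitz for
the Euclidean norm, differs from its median by more than $t(b-a)\ell$ with
probability at most $4e^{-t^2/4}$.

Our function $f$ is concave, being an infimum of linear functions of $r$. With
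$\ell=4\sqrt K\,b/a$, definition (\ref{eqdef}) and inequality (\ref{eql4}) give
$$f(r')-f(r)\leq\sum_e(r'_e-r_e)\theta_r(e)^2\leq\ell\,\|r'-r\|_2\;.$$
Enumerate the edges, and let $f_n$ be the conditional expectation of $f$ given the
first $n$ resistances. Then $f_n$ is concave and $\ell$-Lipschitz. Its variance is
at most $L^2$ by Theorem~\ref{thmmain}, so its median is within $L$ of $\EE f$.
The claim therefore holds for $f_n$, and it passes to $f$ because $f_n\to f$
almost surely.
\end{dem}

\end{document}
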